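\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\title{Solitons, blow-up profiles and ancient solutions\\ for the $Q$-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider self-similar solutions of Brendle's $Q$-curvature flow in even dimension $n\ge4$, which are described by
$$(-\D)^{\frac n2}u=\big(\lambda+\beta(1+x\cdot\nabla u)\big)e^{nu}\quad\text{in }\R^n.$$
For $n=2$ these are Ricci solitons, such as the cigar and the teardrops of Hamilton and Wu. We show that every real number is the total $Q$-curvature of a normal solution, and we classify the steady and expanding normal solutions without assuming symmetry. On every closed manifold with non-negative critical GJMS operator, trivial kernel and total $Q$-curvature larger than that of the sphere, we then construct flows which concentrate at any given point, at an exact exponential rate, with a non-spherical soliton as profile. We also construct an analogue of the King--Rosenau ancient solution on $S^n$.
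\end{abstract}

\section{Introduction}

Let $n\ge4$ be even. Given real numbers $\lambda$ and $\beta$, we look for solutions of
\begin{equation}\label{sol}
(-\D)^{\frac n2}u=\big(\lambda+\beta(1+x\cdot\nabla u)\big)e^{nu}\quad\text{in }\R^n.
\end{equation}

In geometric terms, \eqref{sol} says that the metrics with conformal factor $u(e^{-\beta t}x)-\beta t$, all of which are isometric to $e^{2u}|dx|^2$, solve the $Q$-curvature flow
\begin{equation}\label{flow}
\partial_tg=-2(Q_g-\lambda)g.
\end{equation}
Thus $u$ is a soliton. It is called shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. Put $\Lambda_1:=(n-1)!|S^n|$ and $\gamma_n:=\Lambda_1/2$. Following \cite{Finn,CQY}, a smooth solution is \emph{normal} if $f:=(-\D)^{n/2}u$ is integrable and
\begin{equation}\label{normal}
u(x)=u(0)+\frac1{\gamma_n}\int_{\R^n}\log\Big(\frac{|y|}{|x-y|}\Big)f(y)\,dy.
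\end{equation}
Its total $Q$-curvature is $\kappa:=\int f\,dx$. Throughout the paper $\alpha:=\kappa/\gamma_n$.

On a closed manifold $(M^n,g_0)$ let $P$ be the critical GJMS operator (the Paneitz operator if $n=4$). The metric $g=e^{2u}g_0$ has $Q_g=e^{-nu}(Pu+Q_{g_0})$, and $\kappa:=\int_MQ_g\,dV_g$ does not depend on $u$. For $\lambda=\kappa$ the flow \eqref{flow} preserves unit volume and is, up to a factor $2$ in time, the flow introduced by Brendle. Below the spherical value its behaviour is understood.

\medskip
\noindent\textbf{Theorem A} (\cite{B1,B2,Ho}) \emph{Suppose that $P\ge0$, $\ker P=\R$ and $\kappa<\Lambda_1$, or that $(M,g_0)$ is the round sphere. Then every solution of the volume preserving flow exists for all positive times and converges to a metric of constant $Q$-curvature.}
\medskip

Rates of convergence were obtained by Ho--Lee \cite{HL}. Outside this range convergence can fail: for $n=4$ Fardoun--Regbaoui \cite{FR} exhibited solutions which blow up in finite or infinite time. For the corresponding elliptic equations on closed manifolds, concentration produces round spheres and requires $\kappa\in\Lambda_1\mathbb N$, see \cite{DR,Mal,Mar}. This rests on the following classification.

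\medskip
\noindent\textbf{Theorem B} (\cite{Lin,WX,Xu}) \emph{If $\beta=0$ and $\lambda>0$, then every normal solution of \eqref{sol} is a round metric, and $\kappa=\Lambda_1$.}
\medskip

For $n=2$ the flow \eqref{flow} is the Ricci flow, and there are further models. Its rotationally symmetric solitons solve an integrable ODE. They include the cigar, the teardrops and expanders asymptotic to cones \cite{Ham,Wu,BM}, and solitons arise as limits of the flow on spheres with conical points \cite{PSSW}. Two cigars combine into the explicit ancient solution of King and Rosenau \cite{King,Ros}, which is the only non-round one on $S^2$ \cite{DHS}. In higher dimension we have neither explicit formulas nor a maximum principle. To our knowledge it was not known whether there is any normal soliton with non-constant $Q$-curvature, or any non-round ancient solution on $S^n$, and no blow-up rate or profile had been identified for $\kappa>\Lambda_1$.

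Here we answer these three questions in every even dimension. We begin with the solitons.

\begin{thm}\label{thm-1}
For every $\kappa\in\R$ there are $\lambda,\beta\in\R$ and a radially symmetric normal solution $u$ of \eqref{sol} with total $Q$-curvature $\kappa$ such that
$$u(x)=-\frac{2\kappa}{\Lambda_1}\log|x|+c+o(1)\quad\text{as }|x|\to\infty$$
for some $c\in\R$. Moreover $\operatorname{sign}\lambda=\operatorname{sign}(\kappa-\frac12\Lambda_1)$ and $\operatorname{sign}\beta=\operatorname{sign}(\Lambda_1-\kappa)$.
\end{thm}

For $\kappa<\frac12\Lambda_1$ the metric is complete with a conical end. For $\kappa=\frac12\Lambda_1$ it is complete with a cylindrical end, and we call it the \emph{cigar}. For $\kappa>\frac12\Lambda_1$ it is a sphere with at most one conical point. The $Q$-curvature is non-constant unless $\kappa\in\{0,\Lambda_1\}$. In the steady and expanding cases there are no other normal solutions, radial or not.

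\begin{thm}\label{thm-2}
Let $\lambda\le0$ and $(\lambda,\beta)\ne(0,0)$. Then \eqref{sol} has a normal solution if and only if $\beta>0$. This solution is unique up to the dilations $u\mapsto u(r\,\cdot)+\log r$. In particular it is radially symmetric, and $\kappa=\gamma_n(1+\lambda/\beta)$.
\end{thm}

The shrinking solitons appear on closed manifolds. For $\kappa>\frac12\Lambda_1$ let $U$ be the solution constructed in Theorem \ref{thm-1}, plus the constant which makes $\int e^{nU}dx=1$. It solves \eqref{sol} with $\lambda=\kappa$ and some $\beta$. We set $\mu(t):=e^{\beta t}$, and we denote by $G$ the Green function with $PG(\cdot,y)=\delta_y-Q_{g_0}/\kappa$.

\begin{thm}\label{thm-3}
Let $(M^n,g_0)$ be closed with $P\ge0$, $\ker P=\R$ and $\kappa>\Lambda_1$. For every $p\in M$ there is a smooth unit volume solution $g(t)=e^{2u(t)}g_0$ of \eqref{flow} with $\lambda=\kappa$, defined on an interval $[t_0,\infty)$, such that as $t\to\infty$
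\begin{itemize}
\item[(i)] $u(\exp_p(\mu(t)y),t)+\log\mu(t)\to U(y)$ locally uniformly in $\R^n$;
\item[(ii)] $u(\cdot,t)-(\alpha-1)\log\mu(t)\to\kappa G(\cdot,p)+\mathrm{const}$ locally uniformly in $M\setminus\{p\}$;
\item[(iii)] $\max_Mu(\cdot,t)=|\beta t|+O(1)$, $dV_g\rightharpoonup\delta_p$ and $Q_g\,dV_g\rightharpoonup\kappa\delta_p$.
\end{itemize}
If instead $\frac12\Lambda_1<\kappa<\Lambda_1$, there is such a solution on an interval $(-\infty,t_0]$, and (i)--(iii) hold as $t\to-\infty$.
\end{thm}

So a single non-spherical bubble carries all the curvature, whether or not $\kappa$ is a multiple of $\Lambda_1$. Both cases occur for $n=4$. On $S^2\times S^2$ one has $\kappa=\frac23\Lambda_1$. On a product of hyperbolic surfaces of genera $h_1,h_2$ one has $P=\D^2+\frac23\D$ and $\kappa=\frac23(h_1-1)(h_2-1)\Lambda_1$. The hypotheses on $P$ then hold if both factors have first eigenvalue above $\frac23$, as the Klein quartic does \cite{FP}.

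The cigar appears on the sphere.

\begin{thm}\label{thm-4}
There is a smooth solution $g(t)$, $-\infty<t\le t_0$, of \eqref{flow} with $\lambda=0$ in the conformal class of the round $S^n$, invariant under $O(n)\times\mathbb Z_2$, with the following property. As $t\to-\infty$ it converges in the pointed $C^\infty$ sense to the cigar when based at a pole, and to the cylinder $\R\times S^{n-1}$ when based on the equator. In particular $|t|\max|Q_{g(t)}|\to\infty$, so it is of Type II and is not self-similar.
\end{thm}

By Theorem A this solution can be continued until it shrinks to a round point.

For radial functions \eqref{sol} becomes a logistic equation with a convolution term. To prescribe $\kappa>\frac12\Lambda_1$ we do not fix $\beta$. We determine it inside a Leray--Schauder scheme by a condition on the unknown at one point, and this prevents the volume from escaping along the dilations. A coefficient depending on the jet of the unknown at a point was used by Hyder \cite{Hyd} to obtain compactness for the constant $Q$-curvature equation, whose solutions with $\kappa>\Lambda_1$ are not normal. The truncation which we use for the cigar is familiar from non-local Fisher--KPP equations \cite{BNPR}. In Theorems \ref{thm-2} and \ref{thm-4} comparison arguments are replaced by monotonicity in $H^{-n/2}$, a higher order form of the $H^{-1}$ method of Brezis \cite{Bre}. Two travelling waves were glued into ancient Yamabe flows in \cite{DPKS}. Theorem \ref{thm-3} is proved by the Lyapunov--Perron method, and the only spectral information it needs is that a limiting time-one map is compact. For a result of a similar type for the Ricci flow see \cite{Sto}.

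We do not prove uniqueness or stability of the shrinking solitons, and we do not claim that every divergent solution behaves as in Theorem \ref{thm-3}.

\section{Proof of Theorem \ref{thm-1}}

We write $x=e^s\theta$ with $\theta\in S^{n-1}$, and set
$$w:=u+s,\qquad\rho:=e^{nw},$$
so that $e^{2u}|dx|^2=e^{2w}(ds^2+d\theta^2)$. On radial functions
$$|x|^n(-\D)^{\frac n2}=-c_nA\,\partial_s^2,\qquad A:=\prod_{j=1}^{n/2-1}\Big(1-\frac{\partial_s^2}{4j^2}\Big),\qquad c_n:=\frac{\gamma_n}{|S^{n-1}|}.$$
Let $k$ be the convolution of the functions $je^{-2j|s|}$, $1\le j\le\frac n2-1$, and let $K(s):=\int_{-\infty}^sk$. Then $Ak=\delta_0$. The function $k$ is even and positive, $\int k=1$, $\hat k>0$ and $k+|k'|\le Ce^{-2|s|}$. Since $K(s)+K(-s)=1$,
\begin{equation}\label{half}
\int_\R\phi\,(K*\phi)\,ds=\frac12\Big(\int_\R\phi\,ds\Big)^2\quad\text{for }\phi\in L^1(\R).
\end{equation}
We also have
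\begin{equation}\label{mean}
\frac{d}{ds}\,\frac1{|S^{n-1}|}\int_{S^{n-1}}\log|e^s\theta-e^{s'}\theta'|\,d\theta=K(s-s'),
\end{equation}
because both sides are bounded solutions of $Ay'=\delta_{s'}$ which vanish at $-\infty$.

\begin{lem}\label{radial}
Let $w\in C^1(\R)$. Suppose that $\phi:=c_n^{-1}(\lambda+\beta w')\rho$ is integrable and $w'=1-K*\phi$. Then $u=w-s$ extends to a normal solution of \eqref{sol} with $\alpha=\int\phi$.
\end{lem}

\begin{proof}
The function $w'$ is bounded and tends to $1$ at $-\infty$. Hence $|\phi|\le Ce^{3s}$ for $s<0$, and $K\le Ce^{2s}$ gives $|w'-1|\le Ce^{2s}$. Thus $|\nabla u|\le C|x|$ and $u\in C^1(\R^n)$. The right-hand side $f$ of \eqref{sol} is continuous and integrable, as $|x|^nf=c_n\phi$. By \eqref{mean} the two sides of \eqref{normal} have the same radial derivative, so they agree. Therefore $u$ solves \eqref{sol}, and it is smooth by elliptic regularity.
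\end{proof}

The next lemma with $a=1$ gives the shrinking solitons. We allow any $a$ so that we can use the reflection $s\mapsto-s$.

\begin{lem}\label{shrink}
Let $0<a<\alpha$. There are $b\in\R$ and $w\in C^1(\R)$ such that $\rho$ decays exponentially at $\pm\infty$, $\int\rho=1$ and
\begin{equation}\label{eq-shrink}
w'=a-\alpha K*\rho-b\,k*\rho.
\end{equation}
Moreover $\operatorname{sign}b=\operatorname{sign}(2a-\alpha)$.
\end{lem}

\begin{proof}
Define $s_0$ by $K(s_0)=a/\alpha$, and put $y_0(s):=a-\alpha K(s+s_0)$ and $w_0(s):=\int_0^sy_0$. The function $y_0$ decreases strictly from $a$ to $a-\alpha$ and vanishes at $0$. For $v\in C_b(\R)$ let
$$\rho_v:=\frac{e^{n(w_0+v)}}{\int e^{n(w_0+v)}},\qquad b_v:=\frac{a-\alpha K*\rho_v(0)}{k*\rho_v(0)},$$
$$Tv(s):=\int_0^s\big(a-\alpha K*\rho_v-b_v\,k*\rho_v-y_0\big).$$
For $v$ in a bounded set, $\rho_v$ is comparable to $e^{nw_0}$, $b_v$ is bounded, and $|(Tv)'|\le Ce^{-c|s|}$. So $T$ is a continuous compact map of $C_b(\R)$ into itself.

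Let $v=tTv$ with $0<t\le1$. Then $\rho=e^{nw}:=\rho_v$ and $b:=tb_v$ satisfy
\begin{equation}\label{homot}
w'=(1-t)y_0+t(a-\alpha K*\rho)-b\,k*\rho,\qquad w'(0)=0.
\end{equation}
We bound $v$ in terms of $n,a,\alpha$. The reflection $s\mapsto-s$ preserves the form of \eqref{homot} and replaces $(a,b)$ with $(\alpha-a,-b)$. We may therefore assume $b\ge0$, that is,
\begin{equation}\label{left}
\alpha K*\rho(0)\le a.
\end{equation}

\noindent\textbf{Step 1} (bound for $b$). Since $w'\le a$, we have $\rho(s-\tau)\ge e^{-na\tau}\rho(s)$ for $\tau\ge0$. Hence $\rho\le na$ and $\rho\le Ck*\rho$. Let $m=\rho(s_*)$ be the maximum of $\rho$. From $w'(s_*)=0$ we get $bm\le C$.

Fix $\vartheta\in(a/\alpha,1)$ and $\ell>0$ with $\alpha\vartheta K(\ell)>a$, and define $s_1$ by $\int_{-\infty}^{s_1}\rho=\vartheta$. On $[s_1+\ell,\infty)$ we have $a-\alpha K*\rho\le a-\alpha\vartheta K(\ell)<0$. By \eqref{left} this forces $s_1+\ell>0$. Hence $y_0\le y_0(1)<0$ and $w'\le-c$ on $[s_1+\ell+1,\infty)$. It follows that
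$$1-\vartheta=\int_{s_1}^\infty\rho\le Cm.$$
Thus $m\ge c$ and $b\le C$.

\smallskip
\noindent\textbf{Step 2} (decay). By \eqref{homot} the function $h:=w+bK*\rho$ is concave, and $|h-w|\le C$. So $h\le C$, $h(s_*)\ge-C$ and $\int e^{nh}\le C$. By concavity $h$ falls below $h(s_*)-1$ within a bounded distance on each side of $s_*$. Using concavity again, $\rho\le Ce^{-c|s-s_*|}$.

\smallskip
\noindent\textbf{Step 3} (bound for $s_*$). If $s_*\to-\infty$ along a sequence of solutions, then $K*\rho(0)\to1$, contradicting \eqref{left}. If $s_*\to+\infty$, then $K*\rho(0)$ and $k*\rho(0)$ tend to $0$, and $w'(0)=0$ gives $t\to0$. But then
$$0=w'(s_*)\le(1-t)y_0(s_*)+ta\to a-\alpha<0.$$

We conclude that $\rho\le Ce^{-c|s|}$. Hence $|v'|=|w'-y_0|\le Ce^{-c|s|}$, and $v$ is uniformly bounded because $v(0)=0$. Lemma \ref{leray} gives a fixed point of $T$, that is, a solution of \eqref{eq-shrink}. Multiplying \eqref{eq-shrink} by $\rho$ and using \eqref{half}, we find $b\int\rho\,(k*\rho)=a-\alpha/2$.
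\end{proof}

\begin{lem}\label{cigar}
There is a smooth function $W$ such that $W(s)-s\to0$ as $s\to-\infty$ and
\begin{equation}\label{eq-cigar}
W'=1-k*e^{nW}.
\end{equation}
Moreover there is $\delta>0$ with $|W^{(i)}(s)|\le C_ie^{-\delta s}$ for all $s\ge0$ and $i\ge0$.
\end{lem}

\begin{proof}
Define $N$ by $N\int_0^\infty k(\tau)e^{-n\tau}d\tau=2$. Consider the closed convex set of $r\in C(\R)$ with $0\le r\le\min\{N,e^{ns}\}$, in the topology of locally uniform convergence. The map
$$r\mapsto\min\{N,e^{n(s-K*r)}\}$$
sends this set continuously into itself, and its values are uniformly Lipschitz. By the Schauder--Tychonoff theorem it has a fixed point $r$. Put $W:=s-K*r$, so that $W'=1-k*r\le1$. If $e^{nW}$ reached $N$, then at the first such point $s$ we would have $r(s-\tau)\ge Ne^{-n\tau}$ for $\tau\ge0$. This gives $W'(s)\le-1$, which is impossible. Thus $r=e^{nW}<N$ and \eqref{eq-cigar} holds. By induction all derivatives of $W$ and $r$ are bounded.

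For every $S$ we have
$$n\int_{-\infty}^Sr\,W'^2=\int_{-\infty}^Sr'W'=r(S)W'(S)+\int_{-\infty}^S\int_\R k'(s-s')r(s)r(s')\,ds'ds.$$
The region $s'<S$ contributes nothing because $k'$ is odd. The region $s'>S$ contributes at most $CN^2$. Hence $r'\in L^2(\R)$, and $r'\to0$ at $+\infty$ because $r''$ is bounded. It follows that $W'=1-e^{nW}+o(1)$, and therefore $W\to0$ at $+\infty$. By interpolation its derivatives tend to $0$ as well.

Finally, $W$ solves the autonomous equation $AW'=1-e^{nW}$. The symbol of $A\partial_s$ is purely imaginary at real frequencies, so the linearization $A\partial_s+n$ has no imaginary characteristic root. The equilibrium $0$ is hyperbolic, and the convergence is exponential.
\end{proof}

\begin{lem}\label{expand}
Let $a>0$ and $\alpha=1-a$. There is $w\in C^1(\R)$ such that $\phi:=n(w'-a)\rho$ is integrable, $w'=1-K*\phi$, and $w'-a$ is integrable at $+\infty$. In particular $\int\phi=\alpha$.
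\end{lem}

\begin{proof}
For an integer $R\ge1$ and $0<t\le1$ consider the problem
\begin{equation}\label{trunc}
w'=1-K*\phi,\qquad\phi=n(w'-a)\rho\,\mathbf 1_{\{s<R\}},\qquad\rho(R)=te^{naR},
\end{equation}
with $w-s$ bounded at $-\infty$. Put $z:=w'-a=\alpha-K*\phi$ and $F(s):=\int_{-\infty}^s\phi$. Then $w'=1-k*F$, and $F=\rho-na\int_{-\infty}^s\rho$ for $s\le R$.

\smallskip
\noindent\textbf{Step 1} (two estimates). By \eqref{half},
$$n\int_{-\infty}^R\rho z^2=\int\phi z=\alpha F(R)-\tfrac12F(R)^2\le\tfrac12\alpha^2.$$
The function $q:=\sqrt\rho-\sqrt t\,e^{nas/2}$ satisfies $q'=\frac{na}2q+\frac n2\sqrt\rho\,z$ and $q(R)=0$. Integrating backwards from $R$ we obtain
\begin{equation}\label{q}
\|q\|_{L^2(-\infty,R)}+\|q\|_{L^\infty(-\infty,R)}\le C(n,a).
\end{equation}
Next, let $S\le R$. Since $F\le\rho$ on $(-\infty,S]$, for $s\le S$ we have
\begin{equation}\label{tail}
w(s)-s=w(S)-S+\int_s^Sk*F\le w(S)-S+\int_{-\infty}^S\rho+C\|F\|_\infty.
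\end{equation}

\noindent\textbf{Step 2} (solving \eqref{trunc} for $t=1$). For $v\in C_b((-\infty,R])$ let $\rho_v:=e^{n(aR+s-R+v)}$. Let $F_v:=\rho_v-na\int_{-\infty}^s\rho_v$, continued as a constant for $s>R$, and $Tv(s):=\int_s^Rk*F_v$. On bounded sets $|(Tv)'|\le Ce^{2s}$, so $T$ is continuous and compact. If $v=tTv$, then $\rho:=t\rho_v$ gives a solution of \eqref{trunc} with $F=tF_v$. By \eqref{q}, $|F|\le C(R)$. Then \eqref{tail} with $S=R$ gives $\rho+|F|\le C(R)e^{ns}$ for $s\le R$, whence $|v|\le C(R)$. Lemma \ref{leray} applies.

\smallskip
\noindent\textbf{Step 3} (the limit $R\to\infty$). Now $t=1$ and constants do not depend on $R$. By \eqref{q} there is a fixed integer $S\ge0$ such that $\frac12\le\rho e^{-nas}\le2$ on $[S,R]$. We have $z\in W^{n-1,\infty}(\R)$ and $Az'=-\phi$. Since $Az'$ contains only derivatives of odd order, $zAz'=\mathcal B'$ with
$$\mathcal B=\tfrac12z^2+\sum_{2\le i+l\le n-2}c_{il}z^{(i)}z^{(l)}.$$
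At $+\infty$ the function $\mathcal B$ tends to $\frac12z(\infty)^2\ge0$. Hence $n\int_s^R\rho z^2\le\mathcal B(s)$ for $s\le R$.

Let $e_j:=\int_j^R\rho z^2$. For $S\le j<R$ write $r:=e^{naj}\ge1$ and let $\|\cdot\|$ be the norm of $L^2(j,j+1)$. On this interval $|Az'|\le Cr|z|$. By interpolation $\|z^{(i)}\|\le Cr^{i/(n-1)}\|z\|$ for $i\le n-1$. Therefore
$$e_{j+1}\le\int_j^{j+1}\mathcal B\le Cr^{\frac{n-2}{n-1}}\|z\|^2\le Cr^{-\frac1{n-1}}e_j.$$
It follows that $e_j\le Ce^{-cj^2}$, and so $\int_j^{j+1}(|\phi|+|z|)\le Ce^{-cj^2}$ with a smaller $c$. Together with \eqref{q} this bounds $F$, and hence $w'$, on $\R$. Then \eqref{tail} gives $|\phi|\le Ce^{ns}$ for $s\le S$. Since $w(S)$ and $w''=-k*\phi$ are bounded, a subsequence converges in $C^1_{loc}(\R)$ as $R\to\infty$. The bounds on $\phi$ show that $\phi$ converges in $L^1(\R)$, and the limit has the stated properties.
\end{proof}

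\begin{proof}[Proof of Theorem \ref{thm-1}]
We apply Lemma \ref{radial} in three cases.
\begin{itemize}
\item If $\alpha>1$, take Lemma \ref{shrink} with $a=1$. Then $\phi=\alpha\rho+b\rho'$ and $(\lambda,\beta)=c_n(\alpha,nb)$.
\item If $\alpha=1$, take Lemma \ref{cigar}. Then $\phi=(e^{nW})'$ and $(\lambda,\beta)=(0,nc_n)$.
\item If $\alpha<1$, take Lemma \ref{expand}. Then $(\lambda,\beta)=nc_n(\alpha-1,1)$.
\end{itemize}
In each case $w'-(1-\alpha)$ is integrable at $+\infty$, which gives the expansion of $u$.
\end{proof}

Differentiating \eqref{eq-shrink} shows inductively that all derivatives of $w$ are bounded. So for $\alpha>1$ the soliton $U$ satisfies
\begin{equation}\label{Ubounds}
|U(x)+\alpha\log(1+|x|)|\le C,\qquad|(x\cdot\nabla)^iU|\le C_i\quad\text{for }i\ge1.
\end{equation}

\section{Proof of Theorem \ref{thm-2}}

Let $u$ be any normal solution. We regard $w$ and $\rho$ as functions on $\mathcal C:=\R\times S^{n-1}$ and denote averages over $S^{n-1}$ by a bar. The function
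$$\psi:=|x|^nf=\lambda\rho+\tfrac\beta n\rho_s$$
belongs to $L^1(\mathcal C)$. By \eqref{normal} and \eqref{mean},
\begin{equation}\label{split}
\bar w'=1-c_n^{-1}K*\bar\psi,\qquad w-\bar w=\Gamma\psi.
\end{equation}
Here $\Gamma$ is the integral operator whose kernel $\Gamma(\tau,\theta,\theta')$, $\tau=s-s'$, is the function $-\gamma_n^{-1}\log|\theta-e^{-|\tau|}\theta'|$ minus its average in $\theta$. This kernel is even in $\tau$ and symmetric in $\theta,\theta'$. With $\Gamma':=\partial_\tau\Gamma$ and $d:=|\tau|+|\theta-\theta'|$ we have
\begin{equation}\label{Gamma}
|\Gamma|+|\Gamma'|\le Ce^{-|\tau|}\ \text{ if }|\tau|\ge1,\qquad|\Gamma|\le C\log\frac4d,\quad|\Gamma'|\le\frac Cd\ \text{ if }|\tau|\le1.
\end{equation}
Also $\int\varphi\,\Gamma\varphi\ge0$ whenever $|x|^{-n}\varphi$ is bounded and has compact support in $\R^n$. Indeed this integral is a positive multiple of the logarithmic energy of $|x|^{-n}(\varphi-\bar\varphi)$, which has total mass zero.

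\begin{lem}\label{asym}
Let $\lambda\le0$ and $(\lambda,\beta)\ne(0,0)$. Then $\beta>0$, the number $a:=-\lambda/\beta$ equals $1-\alpha$, and there is a constant $h>0$ such that
$$\|\rho(s,\cdot)-he^{nas}\|_{L^1(S^{n-1})}\to0,\qquad\bar w(s)-as\to\tfrac1n\log h\qquad\text{as }s\to\infty.$$
If $\lambda=0$, then $h=nc_n/\beta$.
\end{lem}

\begin{proof}
We first compare $w$ with its average, as in \cite{Finn,CQY}. Let $\mathcal C_R:=[R,R+1]\times S^{n-1}$. Write $\psi=\psi_1+\psi_2$, where $\psi_2$ is the restriction of $\psi$ to $\{s>R/2\}$. As $R\to\infty$ we have $\Gamma\psi_1\to0$ uniformly on $\mathcal C_R$, and $\ve_R:=\|\psi_2\|_{L^1}\to0$. By Jensen's inequality and \eqref{Gamma},
$$\int_{\mathcal C_R}\big(e^{n|\Gamma\psi_2|}-1\big)\le\sup_{(s',\theta')}\int_{\mathcal C_R}\big(e^{n\ve_R|\Gamma(s-s',\theta,\theta')|}-1\big)\,ds\,d\theta\to0.$$
Thus
\begin{equation}\label{finn}
\|e^{-n\bar w}\rho-1\|_{L^1(\mathcal C_R)}\to0.
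\end{equation}

As $s\to\infty$ we have $\bar w'\to1-\alpha$ and
\begin{equation}\label{flux}
\lambda\int_{-\infty}^s\bar\rho+\frac\beta n\bar\rho(s)\to c_n\alpha.
\end{equation}
If $\bar\rho$ tended to $0$ along a sequence $s\to\infty$, then \eqref{flux} would give $\alpha\le0$, and so $\bar\rho\ge e^{n\bar w}\to\infty$. Hence $\liminf_{s\to\infty}\bar\rho>0$. For $\lambda<0$, \eqref{flux} now forces $\beta>0$. In all cases $\beta\ne0$ and $a\ge0$.

From $(e^{-nas}\rho)_s=\frac n\beta e^{-nas}\psi$ we obtain $h\in L^1(S^{n-1})$ such that
$$\|\rho(s,\cdot)-he^{nas}\|_{L^1(S^{n-1})}\le\frac n{|\beta|}\int_s^\infty\int_{S^{n-1}}|\psi|\to0.$$
We have $\bar h>0$ because $\liminf\bar\rho>0$. Since $\bar w$ is Lipschitz, \eqref{finn} implies that $e^{n(as-\bar w)}\bar h\to1$ and then that $h\equiv\bar h$. In particular $a=1-\alpha$. If $\lambda=0$, then $\alpha=1$ and \eqref{flux} reads $\beta h=nc_n$, so again $\beta>0$.
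\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Adding a constant to $u$ multiplies $(\lambda,\beta)$ by a positive factor. So for $\beta>0$ a radial solution exists by Lemmas \ref{radial}, \ref{cigar} and \ref{expand}. In view of Lemma \ref{asym}, only uniqueness remains.

Let $u_1,u_2$ be normal solutions. A dilation is a translation in $s$, and we use it to arrange $h_1=h_2$ if $\lambda<0$, and $u_1(0)=u_2(0)$ if $\lambda=0$. Put
$$v:=w_1-w_2,\qquad\sigma:=\rho_1-\rho_2,\qquad m(s):=\int_{-\infty}^s\bar\sigma.$$
We have $|\sigma|\le Ce^{ns}$ for $s\le0$. In both cases Lemma \ref{asym} shows that $\bar v(s)$ and $\|\sigma(s,\cdot)\|_{L^1}$ tend to $0$ as $s\to\infty$. From \eqref{split},
\begin{equation}\label{diff}
-c_n\bar v'=\lambda\,k*m+\tfrac\beta n\,k'*m,\qquad v-\bar v=\lambda\Gamma\sigma+\tfrac\beta n\Gamma'\sigma.
\end{equation}

We claim that $m(s)\to0$ as $s\to\infty$. For $\lambda<0$ this follows from \eqref{flux}, since both solutions have the same $\alpha$. For $\lambda=0$ we have $\bar v(-\infty)=0$, so $-c_n\bar v=\frac\beta nk*m$. The claim follows because $m'\to0$ implies $k*m-m\to0$.

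Let $\chi(s):=\chi_0(s-R)$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $\Gamma$ is symmetric and $\Gamma'$ is antisymmetric,
\begin{align*}
\int\chi^2\sigma\,\Gamma\sigma&=\int\chi\sigma\,\Gamma(\chi\sigma)+\frac12\iint\big(\chi(s)-\chi(s')\big)^2\,\Gamma\,\sigma(s,\theta)\sigma(s',\theta'),\\
\int\chi^2\sigma\,\Gamma'\sigma&=\frac12\iint\big(\chi(s)^2-\chi(s')^2\big)\,\Gamma'\,\sigma(s,\theta)\sigma(s',\theta').
\end{align*}
By \eqref{Gamma} the kernels in the double integrals are bounded by $Ce^{-|s-R|-|s'-R|}$. These integrals therefore tend to $0$ as $R\to\infty$. As $\lambda\le0$, we get $\int\chi^2(v-\bar v)\sigma\le o(1)$.

The same argument applies to $k$, $k'$ and $m$, because $\hat k>0$, $k'$ is odd and $m\to0$. It gives
$$\int\chi^2\bar v\,m'=-\int\chi^2\bar v'm+o(1)=\frac1{c_n}\int\chi^2m\Big(\lambda\,k*m+\frac\beta n\,k'*m\Big)+o(1)\le o(1).$$
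Altogether $\limsup_{R\to\infty}\int\chi^2v\sigma\le0$. But $v\sigma>0$ wherever $v\ne0$, so $v\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm-3}}

We treat both cases together. Thus $\alpha>1$, $\beta\ne0$, and we only consider times at which $\mu=e^{\beta t}$ is small. Constants do not depend on $t$. Let $d$ be the distance of $g_0$ and $\E(v):=\int_Mv\,Pv\,dV_{g_0}$.

We take for $G(x,y)$ the kernel of the inverse of $P$ on functions of mean zero, plus a suitable smooth function of $x$. Then
$$G(x,y)=-\gamma_n^{-1}\log d(x,y)+G_1(x,y),\qquad G_1\in C^{0,1/2}(M\times M),$$
because near the diagonal $G_1$ is the kernel of a classical pseudodifferential operator of order $-n-1$.

We use normal coordinates at $p$ on a small ball $B=B_{2r}$, and fix $\chi\in C_c^\infty(B)$ with $\chi=1$ on $B_r$. Put
$$U^t(x):=U(x/\mu)-\log\mu,\qquad f^t:=(-\D)^{\frac n2}U^t,\qquad\omega(x):=\mu^{-n}\Big(1+\frac{d(x,p)}\mu\Big)^{-n\alpha}.$$
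On $\R^n$ we read $|x|$ for $d(x,p)$. By \eqref{Ubounds}, $|\partial_t^if^t|\le C_i\,\omega$. By \eqref{normal} there is a constant $C_U$ with
$$U^t(x)=-\frac1{\gamma_n}\int_{\R^n}\log|x-y|\,f^t(y)\,dy+(\alpha-1)\log\mu+C_U.$$
Define $c(t)$ by $c(t)\int\chi f^tdy=\kappa$. Our approximate solution is $\tilde g:=e^{2\tilde u}g_0$, where
$$\tilde u(x,t):=c(t)\int_BG(x,y)\chi(y)f^t(y)\,dy+(\alpha-1)\log\mu+C_U-\kappa G_1(p,p).$$
Its $Q$-curvature $\tilde Q$ satisfies exactly
\begin{equation}\label{Qtilde}
\tilde Q\,dV_{\tilde g}=c(t)\chi f^t\,dx.
\end{equation}
We write $\|\cdot\|_t$ for the norm of $L^2(dV_{\tilde g(t)})$, and set
$$\tilde P:=e^{-n\tilde u}P,\qquad E:=\kappa-\tilde Q-\tilde u_t,\qquad\ve:=\min\Big\{\frac12,\frac{n(\alpha-1)}4\Big\}.$$

\begin{lem}\label{approx}
The ratio $e^{n\tilde u}/\omega$ is bounded above and away from zero, the functions $\tilde u_t,\tilde Q,\tilde Q_t$ are bounded, and
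\begin{gather}
|\partial_t^i(\tilde u-U^t)|\le C(|x|+\mu)^\ve\quad\text{in }B,\quad i=0,1,2,\label{close}\\
|E|+|E_t|\le C(d(\cdot,p)+\mu)^\ve,\qquad\|E\|_t+\|E_t\|_t\le C\mu^\ve,\label{error}\\
\|v\|_{L^\infty(M)}\le C\big(\|v\|_t+\|\tilde Pv\|_t\big)\quad\text{for all }v\in H^n(M).\label{sup}
\end{gather}
\end{lem}

\begin{proof}
For $x,y\in B$ let $G_2(x,y):=G(x,y)+\gamma_n^{-1}\log|x-y|-G_1(p,p)$. Since $d(x,y)/|x-y|=1+O(|x|^2+|y|^2)$, we have $|G_2|\le C(|x|+|y|)^\ve$. In $B$,
$$\tilde u-U^t=c(t)\int_BG_2(x,y)\chi f^t\,dy+\frac1{\gamma_n}\int_{\R^n}\log|x-y|\,(1-c(t)\chi)f^t\,dy.$$
Now $\int|y|^\ve\omega\,dy\le C\mu^\ve$ and $|\partial_t^i(c-1)|\le C\mu^{n(\alpha-1)}$. So the first term is $O((|x|+\mu)^\ve)$ and the second is $O(\mu^{n(\alpha-1)}|\log\mu|)$. The same holds for their time derivatives, which proves \eqref{close}.

Outside $B_r$ the functions $\partial_t^i(\tilde u-(\alpha-1)\log\mu)$, $i\le2$, are bounded by the definition of $\tilde u$. With \eqref{Ubounds} and \eqref{Qtilde} this gives the assertions on $e^{n\tilde u}$, $\tilde u_t$, $\tilde Q$ and $\tilde Q_t$, and shows that $E$ and $E_t$ are bounded. In $B_r$ we have, by \eqref{sol},
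$$\tilde Q=c(t)\,(\kappa-\partial_tU^t)\,e^{n(U^t-\tilde u)}(\det g_0)^{-1/2}.$$
Hence \eqref{close} gives the pointwise bound in \eqref{error}. The integral bound follows because $2\ve<n(\alpha-1)$.

For \eqref{sup} let $D(x):=\mu+d(x,p)$. Since $\tilde Pv$ has mean zero for $dV_{\tilde g}$, the function $v$ differs by a constant from
$$\int_M\big(G(x,y)+\gamma_n^{-1}\log D(x)\big)\,\tilde Pv(y)\,dV_{\tilde g}(y).$$
The volume of $\tilde g$ is comparable to $1$, so it is enough to bound $\int\log^2(d(x,y)/D(x))\,\omega(y)\,dV_{g_0}(y)$ uniformly in $x$. Where $d(x,y)\ge D/2$, the logarithm is at most $\log(2+d(y,p)/\mu)$ in absolute value. Where $d(x,y)\le D/2$, we have $\omega(y)\le CD^{-n}$. Both regions give bounded contributions.
\end{proof}

The metric $e^{2v}\tilde g$ solves \eqref{flow} with $\lambda=\kappa$ if and only if
\begin{equation}\label{eq-v}
\mathcal Lv:=v_t+\tilde Pv-n\tilde Qv=E+N(v),
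\end{equation}
where
$$N(v):=(1-e^{-nv})\tilde Pv-\tilde Q\,(e^{-nv}-1+nv).$$
On a time interval $I$ of length between $1$ and $2$ the norms $\|\cdot\|_t$ are uniformly equivalent. We set
$$|f|_I^2:=\int_I\big(\|f\|_t^2+\|f_t\|_t^2\big)dt,\qquad[v]_I:=|v|_I+|\tilde Pv|_I.$$
By \eqref{sup}, $[v]_I$ controls the norm of $v$ in $H^1(I;C(M))$. This space is an algebra, and its elements are bounded multipliers for $|\cdot|_I$. Therefore
\begin{equation}\label{quad}
|N(v_1)-N(v_2)|_I\le C\big([v_1]_I+[v_2]_I\big)[v_1-v_2]_I\quad\text{if }[v_1]_I,[v_2]_I\le1.
\end{equation}

\begin{lem}\label{smooth}
If $\mathcal Lv=f$ on $I=[j,j+2]$, then
$$\sup_I\|v\|_t+\Big(\int_I\E(v)\,dt\Big)^{\frac12}+\E(v(j+1))^{\frac12}+[v]_{[j+\frac12,j+2]}\le C\big(\|v(j)\|_j+|f|_I\big).$$
\end{lem}

\begin{proof}
The Cauchy problem with $L^2$ data is well posed since the coefficients are smooth, and by approximation we may assume that $v$ is smooth. Write the equation as
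$$e^{n\tilde u}v_t+Pv=e^{n\tilde u}(n\tilde Qv+f).$$
Test it with $v$ and with $(t-j)v_t$. Using only $P\ge0$ and the bounds on $\tilde u_t$ and $\tilde Q$, we get
$$\sup_I\big(\|v\|_t^2+(t-j)\E(v)\big)+\int_I\big(\E(v)+(t-j)\|v_t\|_t^2\big)dt\le C\Big(\|v(j)\|_j^2+\int_I\|f\|_t^2dt\Big).$$
Differentiating in time gives $e^{n\tilde u}v_{tt}+Pv_t=e^{n\tilde u}f_1$, with $|f_1|\le C(|v|+|v_t|+|f|+|f_t|)$. We apply the same estimate to $v_t$, starting from a time in $[j+\frac18,j+\frac14]$ at which $\|v_t\|_t$ is controlled. This bounds $v_{tt}$ in $L^2$ on $[j+\frac12,j+2]$. Since $\tilde Pv=f+n\tilde Qv-v_t$, the lemma follows.
\end{proof}

Let $H_j:=L^2(dV_{\tilde g(j)})$ and let $S_j:H_j\to H_{j+1}$ be the solution operator of $\mathcal Lv=0$. Let $\varrho_j$ be the density of $dV_{\tilde g(j)}$ on $B$ in the coordinates $y=x/\mu(j)$, extended by zero to $\R^n$. We define isometric embeddings
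$$\iota_j:H_j\to\mathcal H:=L^2(\R^n)\oplus L^2(M\setminus B),\qquad\iota_jv:=\big(\sqrt{\varrho_j}\;v(\mu(j)\,\cdot),\ e^{n\tilde u(j)/2}v|_{M\setminus B}\big),$$
and put $L_j:=\iota_{j+1}S_j\iota_j^*$.

\begin{lem}\label{compact}
As $\mu(j)\to0$, the operators $L_j$ converge in norm to a compact operator $L$ on $\mathcal H$.
\end{lem}

We postpone the proof to the end of the section. For a large integer $j_0$ let $J:=[j_0,\infty)$ if $\beta<0$, and $J:=(-\infty,-j_0]$ if $\beta>0$. Since $L$ is compact, we can fix $\delta\in(0,\ve)$ such that $L$ has no spectrum on the circle $|z|=e^{\beta\delta}$. Let $X\subset H^1_{loc}(J;H^n(M))$ and $Y\subset H^1_{loc}(J;L^2(M))$ be the Banach spaces with norms
$$\|v\|_X:=\sup_j\mu(j)^{-\delta}[v]_{[j,j+1]},\qquad\|f\|_Y:=\sup_j\mu(j)^{-\delta}|f|_{[j,j+1]},$$
where $j$ runs over the integers with $[j,j+1]\subset J$.

\begin{lem}\label{inverse}
For $j_0$ large, $\mathcal L$ has a linear right inverse $\mathcal S:Y\to X$ whose norm is bounded independently of $j_0$.
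\end{lem}

\begin{proof}
Let $Z$ be the space of sequences $(\xi_j)_{j\in\mathbb Z}$ in $\mathcal H$ with $\sup_je^{-\beta\delta j}\|\xi_j\|<\infty$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $L$ inside and outside the circle $|z|=e^{\beta\delta}$. For $\eta\in Z$ the equation $\xi_{j+1}-L\xi_j=\eta_j$ has the unique solution
$$\xi_j=\sum_{i<j}L^{j-1-i}\Pi_-\eta_i-\sum_{i\ge j}L^{j-1-i}\Pi_+\eta_i$$
in $Z$, and $\|\xi\|_Z\le C\|\eta\|_Z$.

Let $f\in Y$. If $\beta<0$, extend $f$ to $J':=[j_0-1,\infty)$ by even reflection in time. If $\beta>0$, let $J':=J$. When $[j,j+1]\subset J'$, let $\zeta_j$ be the value at time $j+1$ of the solution of $\mathcal Lv=f$ with $v(j)=0$, and put $\eta_j:=\iota_{j+1}\zeta_j$ and $L_j':=L_j$. For the other $j$ put $\eta_j:=0$ and $L'_j:=L$. Then $\|\eta\|_Z\le C\|f\|_Y$.

By Lemma \ref{compact}, $\sup_j\|L_j'-L\|\to0$ as $j_0\to\infty$. A Neumann series therefore solves $\xi_{j+1}=L_j'\xi_j+\eta_j$ with $\|\xi\|_Z\le C\|f\|_Y$. The functions $v(j):=\iota_j^*\xi_j$ satisfy $v(j+1)=S_jv(j)+\zeta_j$. So they are the values at integer times of one solution of $\mathcal Lv=f$ on $J'$. Lemma \ref{smooth} on the intervals $[j-1,j+1]$ gives $\|v\|_X\le C\|f\|_Y$.
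\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Let $\mu_0:=\max_J\mu$. By \eqref{error}, $\|E\|_Y\le C\mu_0^{\ve-\delta}$. By \eqref{quad}, $N$ maps the unit ball of $X$ to $Y$ with Lipschitz constant $C\mu_0^\delta$. So for $j_0$ large $v\mapsto\mathcal S(E+N(v))$ is a contraction of this ball. Its fixed point solves \eqref{eq-v}, and
\begin{equation}\label{small}
\|v(t)\|_{L^\infty}+\|\tilde Pv(t)\|_t\le C\mu(t)^\delta\quad\text{for }t\in J.
\end{equation}
The function $u:=\tilde u+v$ is locally H\"older continuous in space and time and solves $u_t+e^{-nu}(Pu+Q_{g_0})=\kappa$. By Lemma \ref{schauder} it is smooth in the interior of $J$.

We have $dV_g=e^{nv}dV_{\tilde g}$ and $Q_g\,dV_g=(\tilde Q+\tilde Pv)\,dV_{\tilde g}$. Hence (i)--(iii) follow from \eqref{small}, \eqref{Qtilde}, Lemma \ref{approx} and the definition of $\tilde u$.

It remains to normalize the volume $V(t)$. It tends to $1$ and satisfies $V'=n\kappa(V-1)$. If $\beta<0$, this forces $V\equiv1$. If $\beta>0$, then $V=1+Ce^{n\kappa t}$. We replace $g$ with $V^{-2/n}g$, and $t$ with the time $\hat t=t+o(1)$ given by $d\hat t=dt/V$. This yields a unit volume solution of the same flow and does not affect (i)--(iii).
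\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
Let $\mathcal V$ be the space of $v\in L^2(\R^n,e^{nU}dy)$ such that $\nabla^iv\in L^{n/i}(\R^n)$ for $1\le i\le\frac n2$. Test functions are dense in $\mathcal V$. To see this, let $v_R$ be the mean of $v$ on $B_{2R}\setminus B_R$, which is $O(\log R)$. Cutting off $v-v_R$ on this annulus and using Poincar\'e's inequality, we approximate $v$ by functions which are constant near infinity. A constant is in turn approximated by cut-off functions of $\log|y|/\log R$.

Put $h_\tau:=e^{nU^\tau}$, which is comparable to $e^{nU}$ for $0\le\tau\le1$. The equation
\begin{equation}\label{limit}
\partial_\tau(h_\tau v)+(-\D)^{\frac n2}v=n\kappa h_\tau v
\end{equation}
has at most one weak solution in $L^2(0,1;\mathcal V)$ with given initial value. Indeed, suppose that the initial value is zero. Integrate \eqref{limit} from $0$ to $\tau$, test with $v(\tau)$, and integrate over $(0,\tau_1)$. The elliptic term gives $\frac12\|\nabla^{n/2}\int_0^{\tau_1}v\|_{L^2}^2\ge0$. So in the weighted $L^2$ norm $\int_0^{\tau_1}\|v\|^2\le C\tau_1\int_0^{\tau_1}\|v\|^2$. Thus $v=0$ on an interval of fixed length, and we can iterate.

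Now let $\xi_j\rightharpoonup\xi=(\xi',\xi'')$ in $\mathcal H$ along any sequence with $\mu(j)\to0$. Let $v_j$ solve $\mathcal Lv_j=0$ with $v_j(j)=\iota_j^*\xi_j$. This equation reads
$$\partial_t(e^{n\tilde u}v_j)+Pv_j=n(\kappa-E)e^{n\tilde u}v_j.$$
Since $P\ge0$ and $\ker P=\R$, Sobolev's inequality gives $\|\nabla^iv\|_{L^{n/i}(B)}^2\le C\E(v)$ for $1\le i\le\frac n2$. These norms are invariant under dilations. Consider the functions $\hat v_j(y,\tau):=v_j(\mu(j)y,j+\tau)$. By Lemma \ref{smooth} they are locally bounded in $L^2$, and their weak limits lie in $L^2(0,1;\mathcal V)$. The rescaled operators $\mu(j)^nP$ converge to $(-\D)^{n/2}$ on test functions. By \eqref{close} and \eqref{error}, every weak limit solves \eqref{limit} with initial value $e^{-nU/2}\xi'$. So there is only one limit $v$, and it depends linearly on $\xi$.

By Lemma \ref{smooth}, $\hat v_j$ is bounded in $H^1(\frac12,1;L^2_{loc})$ and $\hat v_j(\cdot,1)$ is bounded in $H^{n/2}_{loc}$. Hence $\hat v_j(\cdot,1)\to v(\cdot,1)$ in $L^2_{loc}$. Moreover $v_j(j+1)$ is bounded in $L^\infty(M)$ by \eqref{sup}, and the $\tilde g$-volume of $M\setminus B_{R\mu}$ is at most $CR^{-n(\alpha-1)}$. Therefore
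\begin{equation}\label{strong}
L_j\xi_j\to L\xi:=\big(e^{nU/2}\,v(e^\beta\,\cdot,1),\,0\big)\quad\text{strongly in }\mathcal H.
\end{equation}

In particular $L_j\to L$ pointwise. If $\eta_m\rightharpoonup0$, choose $j_m$ with $\mu(j_m)\to0$ and $\|L_{j_m}\eta_m-L\eta_m\|\to0$. Then \eqref{strong} gives $L\eta_m\to0$, so $L$ is compact. Finally, if $\|(L_j-L)\xi_j\|\ge c>0$ for a sequence of unit vectors $\xi_j$, a weakly convergent subsequence contradicts \eqref{strong} and the compactness of $L$.
\end{proof}

\section{Proof of Theorem \ref{thm-4}}

We identify $S^n$ minus its poles conformally with $\R\times S^{n-1}$, and put $\nu:=nc_n$. For metrics $e^{2w(s,t)}(ds^2+d\theta^2)$ the flow \eqref{flow} with $\lambda=0$ is
$$\mathcal F(w):=\partial_te^{nw}-\nu Aw_{ss}=0.$$
By \eqref{eq-cigar}, both $W(s-\nu t)$ and $W(-s-\nu t)$ are solutions. Choose a smooth $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi(s)+\chi(-s)=1$, and let
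$$w_*:=\chi(s)W(s-\nu t)+\chi(-s)W(-s-\nu t).$$
By Lemma \ref{cigar} there is $\delta>0$ such that $\mathcal F(w_*)$ and all its derivatives are $O(e^{\delta t})$ as $t\to-\infty$. It is supported in $\{|s|\le1\}$. Take an even $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$. For very negative $t$ define $\tilde w$ by
$$e^{n\tilde w}:=e^{nw_*}-\eta(s)\int_{-\infty}^t\int_\R\mathcal F(w_*)\,ds\,dt'.$$
Then $\mathcal F(\tilde w)$ is also supported in $\{|s|\le1\}$ and has the same decay, and in addition $\int_\R\mathcal F(\tilde w)\,ds=0$.

Outside $\{|s|\le1\}$ the metric $\tilde g(t):=e^{2\tilde w}(ds^2+d\theta^2)$ consists of two pieces of the cigar, so it is smooth on $S^n$. By Lemma \ref{cigar} these metrics have injectivity radius bounded below. Their curvature and $\tilde w_t$ are uniformly bounded, together with all derivatives in space and time. Write $\tilde w_t=-\tilde Q+E$, where $E:=\frac1ne^{-n\tilde w}\mathcal F(\tilde w)$. Then $\int E\,dV_{\tilde g}=0$, and $g=e^{2v}\tilde g$ solves the flow if and only if
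\begin{equation}\label{eq-anc}
v_t+e^{-nv}P_{\tilde g}v=(1-e^{-nv})\tilde Q-E.
\end{equation}

On $S^n$ the form $\E$ is conformally invariant and positive modulo constants. For smooth measures $\sigma$ of total mass zero, let
$$\|\sigma\|_*:=\sup\Big\{\int\varphi\,d\sigma:\ \E(\varphi)\le1\Big\}.$$
This norm comes from an inner product and does not depend on $t$.

\begin{lem}\label{contract}
Let $v$ be a smooth solution of \eqref{eq-anc} on $[-j,t_1]$ with $v(-j)=0$. Then $\sigma:=(e^{nv}-1)\,dV_{\tilde g}$ has mass zero and $\|\sigma(t)\|_*\le Ce^{\delta t}$, with $C$ independent of $j$ and $t_1$.
\end{lem}

\begin{proof}
We have $\sigma_t=-n(P_{\tilde g}v+E)\,dV_{\tilde g}$, so the mass stays zero. With respect to the round metric, $E\,dV_{\tilde g}$ has density $O(e^{\delta t})$. Hence
$$\frac12\frac d{dt}\|\sigma\|_*^2=-n\int v\,d\sigma-n\langle E\,dV_{\tilde g},\sigma\rangle_*\le Ce^{\delta t}\|\sigma\|_*,$$
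because $v(e^{nv}-1)\ge0$. The lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
Let $v_j$ be the maximal smooth solution of \eqref{eq-anc} with $v_j(-j)=0$. By uniqueness it has the symmetries of $\tilde g$. All norms and balls below refer to $\tilde g(t)$, and constants do not depend on $j$ or on the very negative time $t_0$.

Suppose that $\|v_j(t)\|_{C^n}\le1$ on $[-j,t_1]$, where $t_1\le t_0$. Then $\partial_tv_j$ is bounded by \eqref{eq-anc}, so $v_j$ is uniformly Lipschitz in space and time. Repeated use of Lemma \ref{schauder} in charts of fixed size gives $\|v_j(t)\|_{C^m}\le C_m$ on $[-j,t_1]$ for every $m$.

Let $\zeta$ be a standard cut-off function which equals $1$ on a given unit ball $B_1$. By Lemma \ref{contract},
$$c\int_{B_1}v_j^2\,dV_{\tilde g}\le\int\zeta v_j\,d\sigma\le\E(\zeta v_j)^{\frac12}\|\sigma\|_*\le Ce^{\delta t}.$$
Interpolating with the bounds on higher derivatives, we obtain
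\begin{equation}\label{final}
\|v_j(t)\|_{C^m}\le C_me^{\delta t/4}\quad\text{on }[-j,t_1],\quad m\ge0.
\end{equation}
Fix $t_0$ so that the right-hand side is at most $\frac12$ for $m=n$ and $t\le t_0$. By continuity and short time existence, $v_j$ is then defined on $[-j,t_0]$ and satisfies \eqref{final} there.

A subsequence converges smoothly on compact time intervals to a solution $v$ on $(-\infty,t_0]$ which obeys \eqref{final}. So $g=e^{2v}\tilde g$ has the same pointed limits as $\tilde g$ when $t\to-\infty$, namely the cigar at the poles and the cylinder at the equator. At the poles $Q_g\to\nu>0$, hence $|t|\max|Q_g|\to\infty$. The volume is $n\Lambda_1|t|+O(1)$, so the scale invariant quantity $\operatorname{Vol}(g)\max|Q_g|$ is unbounded and $g$ is not self-similar.
\end{proof}

\appendix
\section{Appendix}

\begin{lem}[{\cite[Theorem 11.3]{GT}}]\label{leray}
A continuous compact map $T$ of a Banach space into itself has a fixed point if the set $\{v:\ v=tTv\text{ for some }t\in(0,1]\}$ is bounded.
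\end{lem}

In the next lemma $C^l$ denotes the parabolic H\"older class in which one time derivative counts as $n$ space derivatives.

\begin{lem}[Schauder estimates, see \cite{Sol}]\label{schauder}
Let $l>0$ be a non-integer and $0<\tau\le2$. Let $\partial_t+\mathcal A$ be a scalar uniformly parabolic operator of order $n$ on $B_2\times[0,\tau]$ with coefficients in $C^l$. Let $v$ be a bounded strong solution of $v_t+\mathcal Av=f$ with $f\in C^l$. Then $v$ is of class $C^{l+n}$ in the interior. If $\tau>1$, then
$$\|v\|_{C^{l+n}(B_1\times[1,\tau])}\le C\big(\|f\|_{C^l}+\|v\|_{L^\infty}\big).$$
If $v(\cdot,0)=0$, the same bound holds on $B_1\times[0,\tau]$ for every $\tau$. The constant depends only on $n$, $l$, the parabolicity constant and the $C^l$ norms of the coefficients.
\end{lem}

\end{document}
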